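\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hyp}{\mathscr{H}}
\newcommand{\Rep}{\mathscr{R}}
\newcommand{\Vreg}{V^{\mathrm{reg}}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\newtheoremstyle{named}{1.5ex}{1.5ex}{}{}{\sffamily\bfseries}{.}{ }%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ -- #3}}
\theoremstyle{named}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\title{Winding Numbers in the Braid Group of a Reflection Group;\\
a Short Proof of Beck's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
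\maketitle

\begin{abstract}
Let $W$ be a complex reflection group, with braid group $B$ and pure braid group $P$.
Beck determined the class of the extension
$$1\longrightarrow P/[P,P]\longrightarrow B/[P,P]\longrightarrow W\longrightarrow 1$$
in $H^2(W,P/[P,P])$ and deduced that its order is Marin's integer $\kappa(W)$.
We prove both statements in a few lines. Join the base point to each of its translates
by an arbitrary path. The cocycle of the extension is then given by the winding numbers
of triangles, and its class can be read from the endpoints of the paths.
The proof needs no generators of any subgroup of $W$ or $B$, no special liftings,
and no structure theory for the stabilizer of a hyperplane.
\end{abstract}

\noindent{\sffamily\bfseries Mathematics Subject Classification (2020).} 20F36 - 20F55 - 20J06

\section*{Introduction}

Throughout, $W\subset\mathrm{GL}(V)$ is a \emph{complex reflection group}. This means that
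$V$ is a complex vector space of finite dimension, and that $W$ is finite and generated by
elements whose fixed space is a hyperplane. Write $\Hyp$ for the set of reflecting
hyperplanes of $W$ and $\Vreg$ for the complement of their union. The action of $W$ on
$\Vreg$ is free \cite[Corollary~1.6]{steinberg}. Given $x_0\in\Vreg$, with image
$\overline{x}_0$ in $\Vreg/W$, the \emph{braid group} $B=\pi_1(\Vreg/W,\overline{x}_0)$
therefore comes with a surjection $p:B\to W$, whose kernel is the \emph{pure braid group}
$P=\pi_1(\Vreg,x_0)$. Dividing by $[P,P]$ yields an extension with abelian kernel
\begin{equation}\label{ext}
1\longrightarrow P/[P,P]\longrightarrow B/[P,P]\longrightarrow W\longrightarrow 1 .
\end{equation}

This note gives a short proof of the main theorem of Beck
\cite[Proposition~19 and Corollary~20]{beck}. The theorem says that the class of
(\ref{ext}) in $H^2(W,P/[P,P])$ is the family of characters by which the stabilizers of the
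hyperplanes act on the normal lines (Proposition~\ref{prop-class}). Consequently its order
is the integer $\kappa(W)$ introduced by Marin in \cite{marin} (Corollary~\ref{cor-order}).

Coxeter groups were treated by Digne \cite[Section~6]{digne}, and symmetric groups again by
Nakamura \cite{nakamura}. For general $W$ the only proof we know is Beck's, on which
\cite{marin2} and \cite{beck-marin} rely. It transforms (\ref{ext}) into one central
extension for each stabilizer $N_H$, and identifies that extension by means of a
homomorphism $p^{-1}(N_H)\to\QQ$. The key property of this homomorphism
\cite[Proposition~17]{beck} is checked by integrating along four kinds of generators.
Producing these generators takes Steinberg's theorem on parabolic subgroups, a generation
theorem of Brou\'e, Malle and Rouquier \cite[Theorem~2.18]{bmr}, and a geometric
construction of liftings \cite[Remark~16]{beck}. The proof below dispenses with the
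intermediate extensions, the generators and the liftings.

Two of its ingredients come from earlier work. The first is the integration of logarithmic
forms along braids, which is used in \cite{bmr}, \cite{marin} and \cite{beck}. In
particular, the endpoint identity (\ref{endpoint}) is already in \cite[Lemma~5.4]{marin};
here it follows from the definitions. The second is to write the cocycle as the
coboundary of a cochain with values in a larger module. Digne does this for Coxeter groups,
with a combinatorial cochain attached to the reduced lifts. Our observation is that winding
numbers provide such a cochain for every $W$ and for \emph{any} choice of lifts, and that
the endpoint identity then finishes the computation.

Section~\ref{sec-winding} recalls winding numbers, and Section~\ref{sec-cohom} states and
proves the theorem. The only results we use without proof are those needed to state it: the
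freeness recalled above, the classical description of $P/[P,P]$, and two textbook
isomorphisms of group cohomology.

We write $\ee(z)=\exp(2i\pi z)$, and use $\ee$ to identify $\QQ/\ZZ$ with the group of
roots of unity. The permutation modules on $\Hyp$ are $\ZZ\Hyp\subset\CC\Hyp$. The
$H$-coordinate of $a\in\CC\Hyp$ is $a_H$, so that $(wa)_H=a_{w^{-1}H}$.

\begin{notation}[The character of a hyperplane]
For $H\in\Hyp$, let $\alpha_H$ be a linear form defining $H$, and let
$N_H=\{w\in W : wH=H\}$. The \emph{natural character} $r_H$ of $N_H$ is defined by
$$\alpha_H(wx)=r_H(w)\,\alpha_H(x)\qquad(w\in N_H,\ x\in V).$$
Thus $r_H(w)$ is the scalar by which $w$ acts on $V/H$, or equivalently on the line
$H^\perp$ for a $W$-invariant hermitian product. The order $f_H$ of $r_H$ depends only on
the orbit of $H$. We put
$$\kappa(W)=\lcm\{f_H : H\in\Hyp\}.$$
\end{notation}

\section{Winding Numbers of Paths}\label{sec-winding}

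In this section we express the terms of (\ref{ext}) by means of paths in $\Vreg$. Paths are
composed from left to right, and homotopies fix endpoints. By path lifting, $B$ is the set
of homotopy classes $[\gamma]$ of paths from $x_0$ to a point of its orbit. If $\gamma$
ends at $wx_0$, then
\begin{equation}\label{product}
p([\gamma])=w\qquad\text{and}\qquad[\gamma]\,[\gamma']=[\gamma\cdot w\gamma'] .
\end{equation}

\begin{dfn}[Winding numbers]
Let $\gamma:[0,1]\to\Vreg$ be a path, closed or not, and let $H\in\Hyp$. Write
$\alpha_H(\gamma(t))=\ee(\theta(t))$ with $\theta:[0,1]\to\CC$ continuous, and set
$$\ell_H(\gamma)=\theta(1)-\theta(0)=\frac1{2i\pi}\int_\gamma\frac{\mathrm d\alpha_H}{\alpha_H},
\qquad \ell(\gamma)=\sum_{H\in\Hyp}\ell_H(\gamma)\,H\in\CC\Hyp .$$
\end{dfn}

The map $\ell$ is invariant under homotopy and additive under composition of paths. It does
not change when the forms $\alpha_H$ are rescaled.

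\begin{lem}[Endpoints and translates]\label{lem-winding}
For every path $\gamma$ in $\Vreg$, every $H\in\Hyp$ and every $w\in W$,
$$\ee(\ell_H(\gamma))=\frac{\alpha_H(\gamma(1))}{\alpha_H(\gamma(0))}
\qquad\text{and}\qquad \ell(w\gamma)=w\,\ell(\gamma).$$
\end{lem}

\begin{proof}
The first equality is immediate from the definition. The form $\alpha_H\circ w$ defines
the hyperplane $w^{-1}H$, so $\ell_H(w\gamma)=\ell_{w^{-1}H}(\gamma)$. This is the second
equality.
\end{proof}

It is classical that $P/[P,P]=H_1(\Vreg,\ZZ)$ is free abelian on the classes $c_H$ of small
positive loops around the hyperplanes, and that $\ell(c_H)=H$ (see \cite{orlik-solomon},
\cite[Proposition~2.2]{bmr}, or \cite[Section~2.2]{marin2} for this formulation). So the
usual identification
\begin{equation}\label{pab}
P/[P,P]\simeq\ZZ\Hyp
\end{equation}
sends the class of a loop $\eta$ to $\ell(\eta)$. It is $W$-equivariant by
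Lemma~\ref{lem-winding}, since
$[\gamma][\eta][\gamma]^{-1}=[\gamma\cdot w\eta\cdot\gamma^{-1}]$ when $p([\gamma])=w$.

\section{The Cohomology Class of the Extension}\label{sec-cohom}

We now compute the class $\varepsilon\in H^2(W,\ZZ\Hyp)$ of (\ref{ext}). By definition, it
is the class of the cocycle $(v,w)\mapsto s(v)s(w)s(vw)^{-1}$, where $s$ is any
set-theoretic section. For a map $\lambda$ from a group to one of its modules, we write
$$\partial\lambda(v,w)=\lambda(v)+v\lambda(w)-\lambda(vw).$$
Let $\Rep$ be a set of representatives of the orbits of $W$ on $\Hyp$. The statement
involves two standard isomorphisms.

\begin{enumerate}
\item[$(i)$] Shapiro's lemma, applied to each orbit, gives
$H^2(W,\ZZ\Hyp)\simeq\bigoplus_{H\in\Rep}H^2(N_H,\ZZ)$. On cocycles, the $H$-component of
this map takes the $H$-coordinate and restricts it to $N_H\times N_H$
\cite[Proposition~III.6.2 and Exercise~III.8.2]{brown}.

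\item[$(ii)$] For a finite group $N$ we have $H^1(N,\QQ)=H^2(N,\QQ)=0$, so the connecting
map $\Hom(N,\QQ/\ZZ)\to H^2(N,\ZZ)$ is bijective. It sends $\chi$ to the class of
$\partial\widetilde\chi$, where $\widetilde\chi:N\to\QQ$ is any map lifting~$\chi$.
\end{enumerate}

\begin{prop}[The class, after Beck]\label{prop-class}
The isomorphism
$$H^2(W,\ZZ\Hyp)\simeq\bigoplus_{H\in\Rep}\Hom(N_H,\QQ/\ZZ)$$
given by $(i)$ and $(ii)$ sends $\varepsilon$ to $(r_H)_{H\in\Rep}$.
\end{prop}

The order of an element of a direct sum is the least common multiple of the orders of its
components. This gives the corollary.

\begin{cor}[The order, after Beck]\label{cor-order}
The extension (\ref{ext}) has order $\kappa(W)$ in $H^2(W,P/[P,P])$.
\end{cor}

We prove Proposition~\ref{prop-class} in two steps.

\subsection{First step: the winding numbers of a triangle}

For each $w\in W$, choose any path $\gamma_w$ from $x_0$ to $wx_0$ in $\Vreg$, with
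$\gamma_1$ constant. Put $s(w)=[\gamma_w]$ and $\lambda(w)=\ell(\gamma_w)\in\CC\Hyp$. By
(\ref{product}), the pure braid $s(v)s(w)s(vw)^{-1}$ is the class of the triangle
$$x_0\xrightarrow{\ \gamma_v\ }vx_0\xrightarrow{\ v\gamma_w\ }vwx_0
\xrightarrow{\ \gamma_{vw}^{-1}\ }x_0 .$$
Add the winding numbers of the three sides. By (\ref{pab}) and Lemma~\ref{lem-winding}, the
class $\varepsilon$ is represented by the $\ZZ\Hyp$-valued cocycle
\begin{equation}\label{cocycle}
\varphi(v,w)=\lambda(v)+v\lambda(w)-\lambda(vw).
\end{equation}

\subsection{Second step: restriction to a stabilizer}

Fix $H\in\Hyp$ and write $\lambda_H(w)=\ell_H(\gamma_w)$. For $w\in N_H$,
Lemma~\ref{lem-winding} gives
\begin{equation}\label{endpoint}
\ee(\lambda_H(w))=\frac{\alpha_H(wx_0)}{\alpha_H(x_0)}=r_H(w).
\end{equation}
Since $r_H(w)$ is a root of unity, the restriction of $\lambda_H$ to $N_H$ takes rational
values and lifts $r_H:N_H\to\QQ/\ZZ$. For $v,w\in N_H$ we have $v^{-1}H=H$, so the
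$H$-coordinate of (\ref{cocycle}) is
$$\varphi(v,w)_H=\lambda_H(v)+\lambda_H(w)-\lambda_H(vw).$$
The left-hand side is the cocycle that $(i)$ attaches to $\varepsilon$. The right-hand side
is the cocycle that $(ii)$ attaches to $r_H$. This proves Proposition~\ref{prop-class}, and
with it Corollary~\ref{cor-order}. \qed

\subsection{Complements}

The following remarks are not needed for the proof above.

\begin{rem}[The order from the definition of $H^2$]
Corollary~\ref{cor-order} also follows from (\ref{cocycle}) and (\ref{endpoint}) without
$(i)$ or $(ii)$. Let $n\geq1$.

Suppose that $n\varphi=\partial\mu$ for some $\mu:W\to\ZZ\Hyp$. Then
$\partial(n\lambda-\mu)=0$, so the $H$-coordinate of $n\lambda-\mu$ restricts to a
homomorphism $N_H\to\CC$. It vanishes because $N_H$ is finite. Hence $r_H^n=1$ for every
$H$, by (\ref{endpoint}).

Conversely, suppose that $r_H^n=1$ for every $H$. Then, for $H\in\Rep$ and $g\in W$, the
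function $q_{gH}=(\alpha_H\circ g^{-1})^n$ depends only on the hyperplane $gH$. For
$K\in\Hyp$, the function $q_K$ is a nonzero scalar multiple of $\alpha_K^n$, and
$q_K\circ w=q_{w^{-1}K}$ for all $w\in W$. Choose $a\in\CC\Hyp$ with $\ee(a_K)=q_K(x_0)$
for all $K$. By Lemma~\ref{lem-winding},
$$\ee(n\lambda_K(w))=\frac{q_K(wx_0)}{q_K(x_0)}=\ee(a_{w^{-1}K}-a_K).$$
So $\mu(w)=n\lambda(w)-(wa-a)$ lies in $\ZZ\Hyp$, and $\partial\mu=n\varphi$. Thus
$n\varepsilon=0$ if and only if $\kappa(W)$ divides $n$.
\end{rem}

\begin{rem}[Subgroups]
The two steps apply unchanged to any subgroup $G$ of $W$, with $G$-orbits in place of
$W$-orbits and $G\cap N_H$ in place of $N_H$. So the order of the restriction of
$\varepsilon$ to $G$ is the least common multiple of the integers $|r_H(G\cap N_H)|$, for
$H\in\Hyp$. In particular, (\ref{ext}) splits over $G$ exactly when each $r_H$ is trivial
on $G\cap N_H$. This is the splitting criterion of Beck and Marin
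\cite[Section~2.1]{beck-marin}.
\end{rem}

\end{document}
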